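\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\itshape}}
\makeatother
\numberwithin{equation}{section}

\newcommand*{\bQ}{\mathbb{Q}}
\newcommand*{\bZ}{\mathbb{Z}}
\newcommand*{\sD}{\mathscr{D}}
\newcommand*{\sF}{\mathscr{F}}
\newcommand*{\sL}{\mathscr{L}}
\newcommand*{\sM}{\mathscr{M}}
\newcommand*{\sN}{\mathscr{N}}
\newcommand*{\sO}{\mathscr{O}}
\newcommand*{\sR}{\mathscr{R}}
\newcommand*{\sT}{\mathscr{T}}
\newcommand*{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of Yin's comparison theorem]{Tautological rings of curves and Jacobians:\\a short proof of Yin's comparison theorem}
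\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin proved that the tautological ring of the infinite symmetric power of a relative pointed curve is a polynomial ring over the tautological ring of the Jacobian. We derive this from Fourier inversion on the Jacobian and the projective bundle formula. The same argument yields the generators of the Jacobian ring, and Taylor's formula gives the $\fsl_2$-action on them. We also recover the equivalence of the Gorenstein properties on the two sides, over any smooth base.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent A family of pointed curves comes with two supplies of natural algebraic cycles, one on the symmetric powers of the curve and one on the Jacobian. Yin \cite{Yin14} showed that each determines the other. This note gives a short proof of that comparison, and of the two theorems that accompany it.

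\subsection{Curve side} --- Let $p\colon C\to S$ be a smooth projective family of geometrically connected curves of genus $g\geq1$, with a section $x_0$ and relative canonical class $K$. Put $\psi=x_0^*K$ and $\kappa_i=p_*K^{i+1}$. The tautological ring $\sR(C^n)\subset\CH(C^n)$ is generated by $\psi$, the $\kappa_i$, the classes $K$ and $[x_0]$ of each factor, and the diagonal divisors. For $n=0$ this defines $\sR(S)$. The symmetric part of $\sR(C^n)$ is the tautological ring $\sR(C^{[n]})$ of the $n$-th symmetric power.

Adding $x_0$ embeds $C^{[n-1]}$ in $C^{[n]}$. In the limit one obtains a ring $\sR^\bullet(C^{[\infty]})$ from pull-backs and a ring $\sR_\bullet(C^{[\infty]})$ from push-forwards.

\subsection{Jacobian side} --- The section embeds $C$ in the relative Jacobian $\pi\colon J\to S$. On $\CH(J)$ we have the intersection product, with unit $[J]$, and the Pontryagin product $*$, whose unit is the class $[o]$ of the zero section. The tautological ring $\sT(J)$ is the smallest subspace that contains $[C]$, is a unital subalgebra for both products, and is preserved by $[N]^*$ for all $N\in\bZ$.

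\subsection{Main results} --- The following are Theorems 1, 2 and 3 of \cite{Yin14}. The second is the comparison theorem. Precise versions are given in Theorems~\ref{thm:gen} and~\ref{thm:sl2}, in Corollary~\ref{cor:base} and Theorem~\ref{thm:poly}, and in Theorem~\ref{thm:gor}, respectively.

\medskip
\noindent\textit{Theorem 1.} --- \textit{Under the intersection product, $\sT(J)$ is generated by $\psi$ and finitely many explicit classes $p_{i,j}$. The Lefschetz $\fsl_2$ acts by explicit differential operators in these generators.}

\medskip
\noindent\textit{Theorem 2.} --- \textit{There are natural isomorphisms of $\bQ$-algebras
\[
\big(\sT(J),\cdot\big)[t]\simeq\sR^\bullet(C^{[\infty]}),\qquad
\big(\sT(J),*\big)[t]\simeq\sR_\bullet(C^{[\infty]}),
\]
and $\pi^*$ embeds $\sR(S)$ in $\sT(J)$.}

\medskip
\noindent\textit{Theorem 3.} --- \textit{The Gorenstein property holds for $\sT(J)$ exactly when it holds for every $\sR(C^{[n]})$.}

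\medskip
In \cite{Yin14} the third theorem is stated for $S=\sM_{g,1}$. Here the base is arbitrary.

The key step fits in a few lines. Let $A$ be the ring generated by $\psi$ and the $p_{i,j}$. Let $B$ be the span of the push-forwards of tautological classes along the Abel--Jacobi maps $C^n\to J$. One sees by inspection that the Fourier transform $\sF$ maps $B$ onto $A$. Classes in $A$ pull back to tautological classes along the generically finite map $C^g\to J$, so $A\subset B$. Since $\sF$ has finite order, $A=B$. This one equality shows that $A$ is closed under both products, and that tautological classes can be moved between $C^n$ and $J$ in either direction.

\subsection{Earlier work} --- In \cite{Yin14}, the $\fsl_2$-formula is extracted from Polishchuk's commutation relations for an infinite family of operators (\cite{Pol07b}; see \cite{Pol07} for a single curve). Generation then follows from the identity $\sF=\exp(e)\exp(-f)\exp(e)$. The comparison theorem uses these results together with Moonen and Polishchuk's description of $\CH_\bullet(C^{[\infty]})$, their logarithmic formulas for two classes $\Gamma$ and $L$ \cite{MP10}, and the Fourier transform on $C^{[\infty]}$ of Kimura and Vistoli \cite{KV96}. Theorem~3 is built on the socle theorem of Looijenga and Faber. Our proofs use none of these inputs; the socle theorem serves only to evaluate a degree when $S=\sM_{g,1}$. In particular Theorem~2 becomes independent of the $\fsl_2$-action. The classical facts that we do quote are listed in Section~\ref{sec:facts}.

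Several ingredients are borrowed. The closest precedent for the equality $A=B$ is Beauville's argument for a single curve modulo algebraic equivalence (\cite{Bea04}, Section~3). He also spans a space by Pontryagin products of the classes $[N]_*[C]$, and he obtains Fourier stability from stability under the theta class. The normal form of Lemma~\ref{lem:normal} and the pull-back formula in Step~2 of Section~\ref{sec:proofgen} occur in \cite{Yin14}, Propositions~5.6 and~5.3 (see also \cite{Loo95}). There they are applied after the generation theorem; our observation is that they can be used to prove it. The computation of the theta divisor from the Picard bundle goes back to Mattuck \cite{Mat61}. Extracting coefficients from $[N]_*[C]$ is a device of \cite{Pol07}. The map $M$ of Section~\ref{sec:sym} and its values on $\Gamma$ and $L$ come from \cite{KV96} and \cite{MP10}, Section~1. The latter paper also proves an analogue of Theorem~2 for larger tautological rings. Petersen, Tavakol and Yin (\cite{PTY21}, Section~7) study the Gorenstein property of symmetric powers over $\sM_g$ by a different method, the decomposition of relative Chow motives.

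\subsection*{Conventions} --- The base $S$ is a smooth connected variety of dimension $d$ over any field. Products are taken over $S$, Chow groups have rational coefficients, and pull-backs from $S$ are usually suppressed. As in \cite{Yin14}, one may also take $S=\sM_{g,1}$: all our morphisms are representable, and the facts we quote pass to this quotient stack by the approximation method of \cite{EG98}.

\section{Integration along a relative curve}

\noindent We state the classical facts that will be used, compute a few integrals, and put tautological classes on $C^n$ in a normal form.

\subsection{Notation} \label{sec:notation} --- Let $\sigma_n\colon C^n\to C^{[n]}$ be the quotient map, let $\varphi_n\colon C^{[n]}\to J$ be the map $D\mapsto\sO(D-nx_0)$, and put $\phi_n=\varphi_n\circ\sigma_n$. Thus $\phi_0=o$, and $\iota\coloneqq\phi_1$ is the embedding of $C$. The pull-back $\sigma_n^*$ identifies $\CH(C^{[n]})$ with the symmetric classes on $C^n$, and
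\[
\sR(C^{[n]})=(\sigma_n^*)^{-1}\sR(C^n)=\sigma_{n,*}\sR(C^n).
\]
Let $\varepsilon_n\colon C^{[n-1]}\to C^{[n]}$ be the addition of $x_0$. It lifts to $\id\times x_0\colon C^{n-1}\to C^n$, so $\varepsilon_n^*$ and $\varepsilon_{n,*}$ preserve tautological classes.

We write classes on products as functions of variables $x,y,x_1,x_2,\ldots\in C$ and $z\in J$. Substitution means pull-back. The symbol $\int_y$ means push-forward along the factor $C$ with variable $y$, and the subscript is dropped when there is only one such factor. By base change and the projection formula, $\int_y$ commutes with substitution in the other variables and is linear over classes not involving $y$.

Put $\xi_0=0$ and $\xi_n=[\varepsilon_n(C^{[n-1]})]+n\psi$. Then $\xi_1=[x_0]+\psi$ vanishes at $x_0$ by adjunction, and
\begin{equation}\label{eq:xi}
\sigma_n^*\xi_n=\xi_1(x_1)+\cdots+\xi_1(x_n).
\end{equation}
Hence $\xi_n$ is tautological and $\varepsilon_n^*\xi_n=\xi_{n-1}$.

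\subsection{Classical facts} \label{sec:facts} --- Besides general intersection theory \cite{Ful98}, we use the following.

(a) \ \emph{Poincar\'e bundle.} Let $\sL$ be the universal line bundle on $C\times J$, trivialized along $x_0\times J$, and put $\lambda=c_1(\sL)$. The Poincar\'e class $\ell\in\CH^1(J\times J)$ is additive in each variable. With the sign convention of \cite{Yin14}, we have $\ell(\iota(x),z)=\lambda(x,z)$, and the theta class is $\theta(z)=-\frac12\ell(z,z)$.

(b) \ \emph{Fourier transform} (\cite{Bea86}, \cite{DM91}). The group $\CH(J)$ is the direct sum of subspaces of \emph{weight} $w=0,\ldots,2g$, on which $[N]^*=N^w$ and $[N]_*=N^{2g-w}$. The operator $\sF(\alpha)=\pr_{2,*}(\pr_1^*\alpha\cdot\exp\ell)$ exchanges the weights $w$ and $2g-w$, and
\[
\sF(\alpha*\beta)=\sF(\alpha)\cdot\sF(\beta),\qquad \sF^2=(-1)^g[-1]^*.
\]

(c) \ \emph{Abel--Jacobi maps} (\cite{Sch63}; see \cite{MP10}, Section~1, for families). The map $\varphi_g$ is birational. For $n\geq2g-1$, the sheaf $E_n=\pr_{2,*}\sL(nx_0)$ is a vector bundle of rank $n-g+1$, the map $\varphi_n$ is its bundle of lines, and $\xi_n=c_1(\sO(1))$. So $1,\xi_n,\ldots,\xi_n^{n-g}$ is a basis of $\CH(C^{[n]})$ over $\CH(J)$. The class $\varphi_{n,*}\xi_n^k$ is $0$ for $k<n-g$ and $1$ for $k=n-g$, and $\sum_k\varphi_{n,*}\xi_n^k=c(E_n)^{-1}$.

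\subsection{Basic integrals} --- Put $\delta(x,y)=\lambda(x,\iota(y))$ and $\eta=\iota^*\theta$. The map $\iota$ classifies $\sO(\Delta-x_0\times C)$. Normalizing this bundle along $x_0\times C$, and then restricting to the diagonal, we get
\begin{equation}\label{eq:delta}
\delta=[\Delta]-[x_0\times C]-[C\times x_0]-\psi,\qquad
\eta=-\tfrac12\delta(x,x)=\tfrac12(K+\psi)+[x_0].
\end{equation}
The classes $\lambda$, $\eta$ and $\xi_1$ vanish at $x_0$, and their integrals are $0$, $g$ and $1$. If $u(y)$ is any class with $u(x_0)=0$, possibly depending on $x$ and on other variables, then
\begin{equation}\label{eq:kernel}
\int_y\xi_1(y)\,u(y)=\psi\int_yu(y),\qquad
\int_y\delta(x,y)\,u(y)=u(x)-\xi_1(x)\int_yu(y).
\end{equation}
In particular
\begin{equation}\label{eq:three}
\int\xi_1^2=\psi,\qquad \int_y\delta(x,y)^2=-2\eta(x),\qquad
\int_y\delta(x,y)\,\eta(y)=\eta(x)-g\,\xi_1(x).
\end{equation}

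For a surjection $\nu\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$, let $\Delta_\nu\colon C^m\to C^n$ be the map $(x_1,\ldots,x_m)\mapsto(x_{\nu(1)},\ldots,x_{\nu(n)})$.

\subsection{Lemma} \label{lem:normal} --- (i) \ \textit{The ring $\sR(C)$ is spanned over $\sR(S)$ by $[x_0]$ and the powers of $\eta$. The ring $\sR(S)$ is generated by $\psi$ and the classes}
\begin{equation}\label{eq:kappa}
\int\eta^{i+1}=\psi^i+\frac1{2^{i+1}}\sum_{j=0}^i\binom{i+1}{j+1}\psi^{i-j}\kappa_j\qquad(i\geq0).
\end{equation}

(ii) \ \textit{For $n\geq1$, the ring $\sR(C^n)$ is spanned by the classes $\Delta_{\nu,*}(\gamma_1\times\cdots\times\gamma_m)$ with $\gamma_i\in\sR(C)$. Integration in any one variable maps it to $\sR(C^{n-1})$.}

\begin{proof}
(i) The classes $\eta$ and $[x_0]$ generate $\sR(C)$ over $\sR(S)$, and they satisfy $\eta\cdot[x_0]=0$ and $[x_0]^2=-\psi[x_0]$. This gives the first claim, and also
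\[
\big(\tfrac12(K+\psi)\big)^{i+1}=\big(\eta-[x_0]\big)^{i+1}=\eta^{i+1}-\psi^i[x_0].
\]
Integrating gives \eqref{eq:kappa}, which can be solved recursively for the $\kappa_i$.

(ii) The listed classes are tautological and include $1$, so it suffices to show that their span is stable under multiplication by each generator $\alpha$ of $\sR(C^n)$. Use the projection formula for $\Delta_\nu$. Since $[\Delta]|_\Delta=-K$, the class $\Delta_\nu^*\alpha$ either comes from $\sR(C)$ on one factor, or is a diagonal. In the first case it is absorbed in some $\gamma_i$. In the second case two factors $\gamma_i,\gamma_j$ are merged into $\gamma_i\gamma_j$, and $m$ drops by one.

Integrating a listed class in the $k$-th variable deletes $k$ from its fiber of $\nu$. If this empties the fiber, the corresponding factor $\gamma$ is replaced by $\int\gamma$, which lies in $\sR(S)$ by (i).
\end{proof}

\section{Generators on the Jacobian side}

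\noindent We express the classes $p_{i,j}$ as integrals along the curve. We then prove in one argument that together with $\psi$ they generate $\sT(J)$, and that the Abel--Jacobi maps respect tautological classes.

\subsection{The generators} --- Let $[C]_{(j)}$ be the component of $[C]$ of weight $2g-2-j$. For $i\leq j+2$ with $i+j$ even, Yin's classes are
\[
p_{i,j}=\sF\big(\theta^{(j-i+2)/2}\cdot[C]_{(j)}\big).
\]
Since $\theta$ has weight $2$, the class $p_{i,j}$ has weight $i$. For $\gamma\in\CH(C)$, fact (a) and the projection formula give
\begin{equation}\label{eq:fourier}
\sF\big([N]_*\iota_*\gamma\big)=\int\exp(N\lambda)\,\gamma=\sum_{a\geq0}\frac{N^a}{a!}\int\lambda^a\gamma.
\end{equation}
The sum is finite, and its $a$-th term has weight $a$. Take $N=1$ and $\gamma=\eta^b$, so that $\iota_*\gamma=\theta^b\cdot[C]$. Comparing weights, we find
\begin{equation}\label{eq:pij}
p_{i,j}=\int u_{i,j},\qquad\text{where}\quad u_{i,j}\coloneqq\frac{\lambda^i}{i!}\,\eta^{(j-i+2)/2},
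\end{equation}
with $u_{i,j}=0$ for $i<0$. We have $p_{i,j}=0$ for $j<0$, because $\int1=\int\lambda=0$. We also have $p_{i,j}=0$ for $j>2g-2$, because there are no negative weights. This leaves the finitely many indices
\begin{equation}\label{eq:range}
0\leq j\leq2g-2,\qquad0\leq i\leq j+2,\qquad i+j\text{ even}.
\end{equation}

\subsection{Theorem} \label{thm:gen} --- (i) \ \textit{Under the intersection product, $\sT(J)$ is generated by $\psi$ and the $p_{i,j}$ with indices in \eqref{eq:range}. It is stable under $\sF$.}

(ii) \ \textit{We have $\phi_n^*\sT(J)\subset\sR(C^n)$ for all $n\geq0$, and $\sT(J)=\sum_{n\geq0}\phi_{n,*}\sR(C^n)$.}

\medskip
The definition of $\sT(J)$ mentions only $[C]$, so we first check that it captures the other classes on the curve.

\subsection{Lemma} \label{lem:curve} --- \textit{For $\gamma\in\sR(C)$ and $N\in\bZ$, we have $[N]_*\iota_*\gamma\in\sT(J)$.}

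\begin{proof}
The weight projectors are polynomials in $[2]^*$, so they preserve $\sT(J)$, and hence so does $[N]_*$. Consider the subring $U=\iota^*\sT(J)$ of $\CH(C)$. If $\gamma=\iota^*\alpha$ with $\alpha\in\sT(J)$, then
\[
\iota_*\gamma=\alpha\cdot[C]\in\sT(J),\qquad p^*p_*\gamma=\iota^*\big([J]*\iota_*\gamma\big)\in U.
\]
By the first formula it suffices to show that $\sR(C)\subset U$. By the second it suffices to show that $\eta,\xi_1\in U$, since we then obtain in turn $\psi=\int\xi_1^2$, $[x_0]$, $K$ and the $\kappa_i$.

The divisor class $W=\varphi_{g-1,*}(1)=[C]^{*(g-1)}/(g-1)!$ lies in $\sT(J)$. Take $n=2g-1$. The class of $C^{[g-1]}$ in $C^{[n]}$ is $\prod_{m=g}^n(\xi_n-m\psi)$. Push it forward using (c), and apply Grothendieck--Riemann--Roch to $\sL(nx_0)$, recalling that $\lambda\cdot[x_0]=0$. Modulo $\pi^*\CH^1(S)$, which has weight $0$, this gives
\[
W\equiv-c_1(E_n)\equiv-\frac12\int\lambda^2+\frac12\int\lambda K=-p_{2,0}+p_{1,1}.
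\]
Separating weights, we get $p_{2,0},p_{1,1}\in\sT(J)$. By \eqref{eq:three}, their pull-backs to $C$ are $-\eta$ and $\eta-g\xi_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}} \label{sec:proofgen} --- Let $A$ be the subalgebra of $(\CH(J),\cdot)$ generated by $\psi$ and the $p_{i,j}$, that is, by $\psi$ and all $\int\lambda^a\eta^b$. It contains $\sR(S)$ by Lemma~\ref{lem:normal}\,(i). Let $B=\sum_{n\geq0}\phi_{n,*}\sR(C^n)$. The term $n=0$ is contained in the term $n=1$, and $\phi_n\circ\Delta_\nu$ sends $(x_i)$ to $\sum N_i\,\iota(x_i)$ with $N_i=\#\nu^{-1}(i)$. So by Lemma~\ref{lem:normal}\,(ii), the space $B$ is the span of all products
\begin{equation}\label{eq:span}
[N_1]_*\iota_*\gamma_1*\cdots*[N_m]_*\iota_*\gamma_m\qquad\big(N_i\geq1,\ \gamma_i\in\sR(C)\big).
\end{equation}

\emph{Step 1: $\sF(B)=A$.} By \eqref{eq:span} and (b), the space $\sF(B)$ is the algebra generated by the classes \eqref{eq:fourier} with $N\geq1$ and $\gamma\in\sR(C)$. The values of a polynomial at the positive integers have the same span as its coefficients. Hence $\sF(B)$ is generated by the classes $\int\lambda^a\gamma$. By Lemma~\ref{lem:normal}\,(i) we may take $\gamma=\beta\eta^b$ or $\gamma=\beta[x_0]$, with $\beta\in\sR(S)$. The resulting classes are $\beta\int\lambda^a\eta^b$, $\beta$ and $0$, and these generate $A$.

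\smallskip
\emph{Step 2: $A\subset B$.} By (a) and Lemma~\ref{lem:normal}\,(ii),
\[
\phi_n^*\int\lambda^a\eta^b=\int_y\big(\delta(x_1,y)+\cdots+\delta(x_n,y)\big)^a\,\eta(y)^b\in\sR(C^n).
\]
Thus $\phi_n^*A\subset\sR(C^n)$. Since $\phi_g$ has degree $g!$, every $\alpha\in A$ equals $\phi_{g,*}\phi_g^*\alpha/g!$ and so lies in $B$.

\smallskip
\emph{Step 3: conclusion.} We have $\sF(B)\subset B$ and $\sF^4=\id$, so $B=\sF^4(B)\subset\sF(B)=A$. Therefore $A=B$. This space contains $[C]$ and is a unital algebra for both products. It is stable under $[N]^*$, because the generators of $A$ have pure weight. Hence it contains $\sT(J)$. Conversely, the classes \eqref{eq:span} lie in $\sT(J)$ by Lemma~\ref{lem:curve}. So $\sT(J)=A=B$, and (i) and (ii) follow. \qed

\subsection{Corollary} \label{cor:base} --- \textit{The map $\pi^*$ identifies $\sR(S)$ with the weight $0$ part of $(\sT(J),\cdot)$, and $p_{0,2i}$ is given by \eqref{eq:kappa}. The map $\pi_*$ identifies the weight $2g$ part of $(\sT(J),*)$ with $\sR(S)$, and $\sF=\pi^*\pi_*$ on this part.}

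\begin{proof}
The weight $0$ part is generated by $\psi$ and the $p_{0,2i}=\int\eta^{i+1}$, so it equals $\pi^*\sR(S)$ by Lemma~\ref{lem:normal}\,(i). Since $\sF(o_*\beta)=\pi^*\beta$, the weight $2g$ part is $o_*\sR(S)$. Finally $o^*\pi^*=\pi_*o_*=\id$.
\end{proof}

\section{The \texorpdfstring{$\fsl_2$}{sl2}-action via Taylor's formula}

\noindent We identify the lowering operator with a second Taylor coefficient of translation along the curve, and compute it. Later sections do not depend on this one.

\subsection{The operators} --- Put $e(\alpha)=-\theta\cdot\alpha$ and $f(\alpha)=-[C]_{(0)}*\alpha$, and let $h$ be multiplication by $w-g$ in weight $w$. These operators define the Lefschetz $\fsl_2$-action (\cite{Kun93}, \cite{Pol07b}). We use only their definitions.

\subsection{Theorem} \label{thm:sl2} --- \textit{On polynomials in $\psi$ and the $p_{i,j}$, the operator $e$ is multiplication by $p_{2,0}$, the operator $h$ is $-g+\sum i\,p_{i,j}\partial_{i,j}$, and the operator $f$ is
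\[
\sD=\frac12\sum_{i,j,k,l}\bigg(\psi\,p_{i-1,j-1}\,p_{k-1,l-1}-\binom{i+k-2}{i-1}p_{i+k-2,j+l}\bigg)\partial_{i,j}\partial_{k,l}+\sum_{i,j}p_{i-2,j}\,\partial_{i,j}.
\]
Here $\partial_{i,j}=\partial/\partial p_{i,j}$, the pairs $(i,j)$ and $(k,l)$ run over \eqref{eq:range}, and the binomial coefficient is read as $0$ if $ik=0$.}

\begin{proof}
The formula for $h$ holds because $p_{i,j}$ has weight $i$. For $e$, substitute $z=\phi_g(x_1,\ldots,x_g)$ and use \eqref{eq:kernel}:
\[
2p_{2,0}(z)=\sum_m\int_y\delta(x_m,y)\,\lambda(y,z)=\sum_m\lambda(x_m,z)=\ell(z,z)=-2\theta(z).
\]
Since $\phi_g^*$ is injective, $p_{2,0}=-\theta$.

For $f$, the change of variables $(x,z)\mapsto(x,z+N\iota(x))$ on $C\times J$ gives
\[
\int_x\alpha\big(z+N\iota(x)\big)=\big([-N]_*[C]\big)*\alpha=\sum_j(-N)^{j+2}\,[C]_{(j)}*\alpha.
\]
So $-f(\alpha)$ is the coefficient of $N^2$ on the left. Since $\lambda(y,z+N\iota(x))=\lambda(y,z)+N\delta(x,y)$, formula \eqref{eq:pij} gives a polynomial expansion
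\[
p_{i,j}\big(z+N\iota(x)\big)=p_{i,j}+Nv_{i,j}+N^2w_{i,j}+\cdots,
\]
where
\[
v_{i,j}=\int_y\delta(x,y)\,u_{i-1,j-1}(y,z),\qquad
w_{i,j}=\frac12\int_y\delta(x,y)^2\,u_{i-2,j-2}(y,z).
\]
Substitution is a ring homomorphism fixing $\psi$. For a polynomial $G$ in the generators, Taylor's formula therefore yields
\begin{equation}\label{eq:taylor}
-f(G)=\frac12\sum\Big(\int v_{i,j}v_{k,l}\Big)\partial_{i,j}\partial_{k,l}G+\sum\Big(\int w_{i,j}\Big)\partial_{i,j}G.
\end{equation}

It remains to evaluate the two integrals. Integrating first in $x$ and using \eqref{eq:three}, we get
\[
\int w_{i,j}=-\int\eta\,u_{i-2,j-2}=-p_{i-2,j}.
\]
For $(i,j)$ in \eqref{eq:range}, the class $u_{i-1,j-1}$ is a multiple of $\lambda$ or of $\eta$, so it vanishes at $x_0$. By \eqref{eq:kernel} we have $v_{i,j}=u_{i-1,j-1}-\xi_1\,p_{i-1,j-1}$ and $\int\xi_1\,u_{i-1,j-1}=\psi\,p_{i-1,j-1}$. Together with $\int\xi_1^2=\psi$, this gives
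\begin{align*}
\int v_{i,j}v_{k,l}&=\int u_{i-1,j-1}\,u_{k-1,l-1}+(-\psi-\psi+\psi)\,p_{i-1,j-1}\,p_{k-1,l-1}\\
&=\binom{i+k-2}{i-1}p_{i+k-2,j+l}-\psi\,p_{i-1,j-1}\,p_{k-1,l-1}.
\end{align*}
Now \eqref{eq:taylor} reads $f(G)=\sD(G)$.
\end{proof}

\section{Comparison with the symmetric powers} \label{sec:sym}

\noindent By Theorem~\ref{thm:gen}\,(ii), both $\varphi_n^*$ and $\varphi_{n,*}$ preserve tautological classes. We deduce that the projective bundle formula restricts to tautological rings, and then pass to the limit.

\subsection{The comparison maps} --- Define
\[
\CH^\bullet(C^{[\infty]})=\bigoplus_i\varprojlim_n\CH^i(C^{[n]}),\qquad
\CH_\bullet(C^{[\infty]})=\varinjlim_n\CH(C^{[n]}),
\]
with transition maps $\varepsilon_n^*$ and $\varepsilon_{n,*}$. The first is a ring under intersection. The second is a ring under the Pontryagin product $\sigma_{n,*}\alpha*\sigma_{m,*}\beta=\sigma_{n+m,*}(\alpha\times\beta)$, induced by addition of divisors. Replacing $\CH$ by $\sR$ defines the subrings $\sR^\bullet(C^{[\infty]})$ and $\sR_\bullet(C^{[\infty]})$.

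The first comparison map is the ring homomorphism
\[
\Phi\colon\big(\CH(J),\cdot\big)[t]\to\CH^\bullet(C^{[\infty]}),\qquad\alpha t^k\mapsto\big(\varphi_n^*\alpha\cdot\xi_n^k\big)_{n\geq0}.
\]
For the second, fix $n>2g+d$ and let $Q=\varphi_n^*E_n/\sO(-1)$, a bundle of rank $r=n-g$ on $C^{[n]}$. Put $\Gamma=c_r(Q)$ and $L=\varphi_n^*[o]\cdot c_{r-1}(Q)$, and define the linear map
\[
\Psi\colon\big(\CH(J),*\big)[t]\to\CH_\bullet(C^{[\infty]}),\qquad\alpha t^k\mapsto(\varphi_n^*\alpha\cdot\Gamma)*L^{*k}.
\]
These are the maps of \cite{KV96} and \cite{MP10} used in \cite{Yin14}. Their bijectivity, which is due to the first two references, comes out of the proof below, as does the independence of $\Psi$ from $n$.

\subsection{Theorem} \label{thm:poly} --- \textit{The maps $\Phi$ and $\Psi$ are isomorphisms of $\bQ$-algebras, and}
\[
\Phi\big(\sT(J)[t]\big)=\sR^\bullet(C^{[\infty]}),\qquad\Psi\big(\sT(J)[t]\big)=\sR_\bullet(C^{[\infty]}).
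\]

We start at finite level. For $\beta\in\CH(C^{[n]})$, put
\[
M(\beta)=\varphi_{n,*}\big(\exp(t\xi_n)\cdot\beta\big)\in\CH(J)[t].
\]
This is a polynomial since $\xi_n$ is nilpotent. Its coefficients are tautological whenever $\beta$ is.

\subsection{Lemma} \label{lem:bundle} --- \textit{Let $n\geq2g-1$. Then $M$ is injective on $\CH(C^{[n]})$, and $1,\xi_n,\ldots,\xi_n^{n-g}$ is a basis of $\sR(C^{[n]})$ over $\sT(J)$.}

\begin{proof}
Write $\beta=\sum_{k\leq m}\varphi_n^*\alpha_k\cdot\xi_n^k$ with $m\leq n-g$ and $\alpha_k\in\CH(J)$. By (c),
\[
\alpha_m=\varphi_{n,*}\big(\xi_n^{n-g-m}\beta\big).
\]
If $M(\beta)=0$, then $\alpha_m=0$. If $\beta$ is tautological, then so are $\alpha_m$ and $\beta-\varphi_n^*\alpha_m\cdot\xi_n^m$. Both claims follow by induction on $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}} --- Give $t$ codimension $1$, and let $n\geq\max\{2g-1,g+i\}$. By (c) and Lemma~\ref{lem:bundle}, the substitution $t\mapsto\xi_n$ maps the codimension $i$ parts of $\CH(J)[t]$ and $\sT(J)[t]$ bijectively onto $\CH^i(C^{[n]})$ and $\sR^i(C^{[n]})$. Taking the limit over $n$ proves the claims about $\Phi$.

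By the projection formula $M\circ\varepsilon_{n,*}=M$, so $M$ is defined on $\CH_\bullet(C^{[\infty]})$. It is injective by Lemma~\ref{lem:bundle}. It is a homomorphism for the Pontryagin products, because the maps $\varphi_n$ commute with addition and, by \eqref{eq:xi}, the class $\xi_{n+m}$ pulls back to $\pr_1^*\xi_n+\pr_2^*\xi_m$ on $C^{[n]}\times C^{[m]}$.

Now take $n$ and $r$ as in the definition of $\Psi$. We have
\begin{equation}\label{eq:whitney}
(1-\xi_n)\,c(Q)=\varphi_n^*c(E_n),
\end{equation}
and $c_r(E_n)=c_{r+1}(E_n)=0$ because $r>\dim J$. Together with (c), this gives
\[
\xi_n\,c_{r-1}(Q)=\Gamma,\qquad\xi_n\,\Gamma=0,\qquad\varphi_{n,*}c_{r-1}(Q)=0,\qquad\varphi_{n,*}\Gamma=1.
\]
Thus $M(\varphi_n^*\alpha\cdot\Gamma)=\alpha$ and $M(L)=[o]\,t$, so $M\circ\Psi=\id$. As $M$ is injective, $M$ and $\Psi$ are mutually inverse ring isomorphisms.

We have seen that $M$ preserves tautological classes. The class $c(E_n)$ is the inverse of the unipotent element $\sum_k\varphi_{n,*}\xi_n^k$ of $\sT(J)$, so it lies in $\sT(J)$. By \eqref{eq:whitney} the Chern classes of $Q$ are tautological. Hence $\Psi$ preserves tautological classes too. \qed

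\section{Transfer of the Gorenstein property}

\noindent We express the Gorenstein property as the vanishing of the radical of a pairing. The equivalence then follows by moving radicals along injective maps.

\subsection{Socles} --- All tautological rings of $J$ and $C^{[n]}$ are finite-dimensional and graded by codimension, with $\bQ$ in degree $0$. The \emph{socle} of such a ring is the annihilator of its elements of positive degree. The ring is \emph{Gorenstein} if the socle has dimension $1$. Equivalently, the top degree part has dimension $1$ and multiplication into it is a perfect pairing.

Let $s$ be the top degree of $\sR(S)$. For $S=\sM_{g,1}$ one has $s=g-1$ (\cite{Loo95}, \cite{Fab97}), so the socle degrees below are those of \cite{Yin14}.

\subsection{Theorem} \label{thm:gor} --- \textit{The following conditions are equivalent.}

(i) \ \textit{$\sT(J)$ is Gorenstein.}

(ii) \ \textit{$\sR(C^{[n]})$ is Gorenstein for at least one $n\geq g$.}

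(iii) \ \textit{$\sR(C^{[n]})$ is Gorenstein for every $n\geq0$.}

\noindent\textit{When they hold, the socles of $\sT(J)$ and $\sR(C^{[n]})$ have degrees $s+g$ and $s+n$.}

\medskip
Let $X$ be $J$ or $C^{[n]}$, and write $\sR(J)=\sT(J)$. Let $\rho\colon X\to S$ be the structure map, and let $o_X$ be the section $o$ or $nx_0$. The maps $\rho_*$, $o_X^*$ and $o_{X,*}$ preserve tautological classes. For $C^{[n]}$ this follows from Lemma~\ref{lem:normal}\,(ii) and Section~\ref{sec:notation}, and for $J$ it then follows from Theorem~\ref{thm:gen}\,(ii). Fix a non-zero $\omega\in\sR^s(S)$ and a linear form $\chi$ on $\sR(S)$ with $\chi(\omega)=1$. The \emph{radical} of $\sR(X)$ is the ideal
\[
\sN(X)=\big\{\alpha\in\sR(X):\chi\rho_*(\alpha\beta)=0\text{ for all }\beta\in\sR(X)\big\}.
\]

\subsection{Lemma} \label{lem:radical} --- \textit{The class $o_{X,*}\omega$ is a non-zero element of the socle of $\sR(X)$. This ring is Gorenstein if and only if $\sN(X)=0$.}

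\begin{proof}
We have $\chi\rho_*(o_{X,*}\omega)=1$. If $\beta\in\sR(X)$ has positive degree, then $\beta\cdot o_{X,*}\omega=o_{X,*}(o_X^*\beta\cdot\omega)=0$ by the choice of $s$. This proves the first claim. The intersection of $\sN(X)$ with the socle is the kernel of $\chi\rho_*$ on the socle, which is therefore a hyperplane. Since every non-zero ideal contains a non-zero element of the socle, the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gor}} --- The socle degrees are given by Lemma~\ref{lem:radical}. By the projection formula, $\varphi_n^*$ and $\varphi_{n,*}$ map radicals to radicals.

Clearly (iii) implies (ii). For $n\geq g$ the map $\varphi_n^*$ is injective, since the birational map $\varphi_g$ factors through $\varphi_n$. So (ii) implies (i).

Assume (i), and let $n\geq2g-1$. If $\beta\in\sN(C^{[n]})$, then the coefficients of $M(\beta)$ lie in $\sN(J)=0$, so $\beta=0$ by Lemma~\ref{lem:bundle}. To obtain (iii), it is now enough to embed $\sN(C^{[n-1]})$ in $\sN(C^{[n]})$ for every $n\geq1$.

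View classes on $C^{[n]}$ as symmetric classes on $C^n$; this only rescales the pairing by $n!$. For $\alpha\in\sR(C^{[n-1]})$ put
\[
\alpha^+(x_1,\ldots,x_n)=\sum_{i=1}^n\alpha(x_1,\ldots,\widehat{x_i},\ldots,x_n).
\]
For $\beta\in\sR(C^{[n]})$, the classes $\alpha^+\beta$ on $C^n$ and $n\,\alpha\int_{x_n}\beta$ on $C^{n-1}$ have the same push-forward to $S$. Hence $\alpha\mapsto\alpha^+$ maps radicals to radicals. If $\alpha\neq0$, choose the least $k\in\{0,\ldots,n-1\}$ with $\alpha(x_1,\ldots,x_k,x_0,\ldots,x_0)\neq0$. On setting $x_{k+1}=\cdots=x_n=x_0$ in $\alpha^+$, the terms with $i\leq k$ vanish by minimality, and we are left with
\[
(n-k)\,\alpha(x_1,\ldots,x_k,x_0,\ldots,x_0)\neq0.
\]
So $\alpha\mapsto\alpha^+$ is injective. \qed

\end{document}
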